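# A sharp approximate third integral and the onset of Wada basins in a generalized Hénon–Heiles system

Claude

*Autonomous unpublished manuscript*

## Abstract

The fifth-order generalized Hénon–Heiles system was introduced by Dubeibe, Riaño-Doncel and Zotos. They observed numerically that it becomes more regular as the weight $\delta$ of the higher-order terms grows, and that its exit basins have fractal boundaries. Here both regimes are treated analytically. For every $\delta\ge0$ and every energy $E$ of bounded motion, we determine up to absolute constants the largest change of angular momentum over infinite time. We also prove that invariant tori fill the energy surface except for a fraction $O(E^{1/4}|\ln E|)$, uniformly in $\delta$ and up to the escape energy. For unbounded motion and large $\delta$ we find a sharp threshold, strictly above the energy at which all three channels open. Below it the exit basins are a positive distance apart, and above it they have the Wada property.

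## 1. Introduction

The Hénon–Heiles Hamiltonian [1] was designed to test whether an axisymmetric galaxy has a third integral. It has a formal one at low energy [2]. Above the escape energy, computations indicate that its three exit basins share a single boundary [3]. This *Wada property* is often regarded as a general feature of systems with three or more channels [4]. Rigorous work has produced periodic, homoclinic and heteroclinic orbits [5,6].

Verhulst [7] extended the potential to fourth order. Dubeibe, Riaño-Doncel and Zotos [8] extended it to fifth order, obtaining the GHH system studied here. From computations with $\delta=0,0.1,0.5,1$ they concluded that chaos weakens away from the critical energy and with increasing $\delta$. They also suggested that a third integral survives closer to the escape energy. Later analytical studies of this model and its seventh-order extension found periodic orbits by averaging [9,10]. We know of no earlier estimate of its regular fraction valid up to the escape energy, and no theorem on its exit basins.

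In this paper we prove both kinds of result. The extra regularity comes from the rotational symmetry of the quartic term, which makes the system a small perturbation of a central field. The difficulty is that this field has a whole circle of unstable equilibria at the escape energy. We handle it with a separatrix map, in the spirit of [11,12], and with Arnold's idea of perpetual adiabatic invariance [13]. Deducing the Wada property from an unstable manifold that meets every basin is an idea from [14].

Section 2 derives the approximations. Section 3 treats bounded orbits (Theorem 1), Section 4 treats unbounded orbits (Theorem 2), and Section 5 contains the conclusions.

## 2. Approximate Potential

In polar coordinates $(r,\theta)$, the Hamiltonian of [8] is

$$H=\tfrac12|p|^2+U,\qquad U=\tfrac12r^2-\delta r^4+P_3+\delta P_5,$$

$$P_3=x^2y-\tfrac13y^3=\tfrac13r^3\sin3\theta,\qquad P_5=x^4y+x^2y^3-y^5=r^5(\sin\theta-\sin^3\theta-\sin^5\theta).$$

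Write $q=(x,y)$, $L=xp_y-yp_x$ and $H_\kappa=\frac12(|p|^2+r^2)-\kappa r^4$. At energy $E$, set

$$\kappa=\delta E,\qquad \alpha=1-16\delta E,\qquad \mu=\sqrt E,\qquad \varepsilon=\delta^{-1/2}.$$

Measuring $q,p$ in units of $\mu$ or of $\varepsilon$ turns $H=E$ into, respectively,

$$\text{(A)}\quad H_\kappa+\mu(P_3+\kappa P_5)=1,\qquad\qquad \text{(B)}\quad H_1+\varepsilon P=\kappa,\quad P=P_3+P_5 .$$

Below, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

### Critical energies

Both $P_3$ and $P_5$ are smallest at $\theta=\pi/2$. Hence the escape energy is $E_{\min}=\max_{y>0}U(0,y)\le1/6$.

In the units (A), the maximum occurs where $\mu r+4\kappa r^2+5\mu\kappa r^3=1$. Up to that radius the potential is at least $r^2/6$, so the well lies in $r^2\le6$. For $E<E_{\min}$ the maximum exceeds 1 and occurs at $r^2>2$. Since $r^2/2-\kappa r^4\le1/(16\kappa)$, this gives $16\kappa(1+2^{3/2}\mu/3)<1$, and therefore

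$$\alpha\ge\mu/2. \tag{1}$$

In the units (B), the central potential has a ridge of height $1/16$ at $r=1/2$. On this ridge $P$ equals

$$W(\theta)=\frac{15\sin\theta-19\sin^3\theta-3\sin^5\theta}{96},\qquad W(\theta+\pi)=-W(\theta).$$

This function has six critical points, all nondegenerate. The minimum $W(\pi/2)=-7/96$ marks channel 1. The two side minima mark channels 2 and 3. They have $\sin^2\theta=(\sqrt{461}-19)/10$ and value $-W_*$, where $W_*\approx0.0524$. By the implicit function theorem, the side channels open at

$$E_{\max}=\frac1{16\delta}-W_*\delta^{-3/2}+O(\delta^{-2}). \tag{2}$$

The channels merge at $E_{\max}+2W_*\delta^{-3/2}+O(\delta^{-2})$.

### Nearly radial orbits

In the units (B), identify the plane with $\mathbb C$ and use a form of the Lissajous variables [15]:

$$q=e^{ig}(u\cos\psi-iv\sin\psi),\qquad p=e^{ig}(v\cos\psi+iu\sin\psi),\qquad \sin2\psi=\frac{2L}{u^2+v^2}.$$

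They are canonical, because $p\cdot dq=v\,du+L\,dg-d(uv\sin^2\psi)$. They are analytic near $L=0$, even at $q=0$. The points $(u,v,g)$ and $(-u,-v,g+\pi)$ represent the same state. When $v=0$ and $u>0$, the orbit is at an apocentre and $g=\theta$.

For a small scale $\nu$, to be chosen later, put

$$L=\nu\eta,\qquad \varepsilon=\beta\nu^2,\qquad \kappa=\tfrac1{16}-b\nu^2,\qquad \Lambda=\ln(1/\nu),$$

with $\eta,\beta,b$ bounded. Let $z=(g,\eta)$, $w=\frac14-u^2$ and $J\nabla=(\partial_\eta,-\partial_g)$. Since $r^2=u^2+(v^2-u^2)\sin^2\psi$, the energy relation and equations of motion become

$$w^2=\tfrac12v^2+\nu^2G,\qquad G=b+\eta^2A(u,v,L^2)+\beta P(q), \tag{3}$$

$$\dot u=v+O(\nu^2),\qquad \dot v=-4uw+O(\nu^2),\qquad \dot z=\nu J\nabla G. \tag{4}$$

Here $A$ is analytic and $A(\pm\frac12,0,0)=2$. Thus $(u,v)$ follows the separatrices joining the saddles $(\sigma/2,0)$, $\sigma=\pm$, while $z$ moves slowly. Near the saddle $\sigma$,

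$$G=D_\sigma+O(|v|+|w|+\nu^2),\qquad D_\pm=b+2\eta^2\pm\beta W(g). \tag{5}$$

The symbol $\tilde O$ denotes a bound up to a fixed power of $\Lambda$.

**Lemma 1.** *Where $D_\pm\ge\Lambda^{-5}$, the passage from one apocentre to the next takes time $O(\Lambda)$ and is given by the exact symplectic map*

$$F(z)=z+(\pi,0)+\nu J\nabla S+\tilde O(\nu^2),\qquad S=(2\sqrt2\Lambda+c_0)\eta^2-\frac{D_+\ln D_++D_-\ln D_-}{2\sqrt2}, \tag{6}$$

*where $c_0$ is a real constant. The estimate holds on a complex neighbourhood of $(g,\eta,\beta)$ of radius $c\min(1,D_+,D_-)$.*

*Proof.* Fix a small $v_0$. Near each saddle, use $|v|\in[0,v_0]$ as independent variable, and put $w_0=(v^2/2+\nu^2D_\sigma)^{1/2}$. On the complex neighbourhood, $|w_0|\asymp|v|+\nu|D_\sigma|^{1/2}$. Hence

$$\int_0^{v_0}\frac{dv}{|w_0|}=O(\Lambda),\qquad \int_0^{v_0}\frac{dv}{|w_0|^2}=\tilde O(\nu^{-1}).$$

Using (5), equation (3) is solved by contraction and gives $w=w_0+O(\nu^2)$. Also $w_0-|v|/\sqrt2=O(\nu^2/|w_0|)$. Along the motion, (4) therefore yields

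$$\frac{dz}{|dv|}=\frac{\nu Y(v,z)}{w_0}+O\Big(\frac{\nu^2}{|w_0|}+\frac{\nu^3}{|w_0|^2}\Big),$$

where $Y=J\nabla G/(4\sigma u)$ is evaluated at $\nu=0$ on the separatrix. So $z$ moves by $O(\nu\Lambda)$. By Cauchy's estimate, freezing $z$ on the right costs $\tilde O(\nu^2)$.

Now $Y(0,z)=\frac12J\nabla D_\sigma$, and

$$\int_0^{v_0}\frac{dv}{w_0}=\sqrt2\Big(\Lambda-\tfrac12\ln D_\sigma+\ln(\sqrt2v_0)\Big)+O(\nu^2).$$

In the integral of $(Y-Y(0,z))/w_0$ we may replace $w_0$ by $|v|/\sqrt2$, with error $\tilde O(\nu)$. The middle of the passage takes bounded time and contributes $\nu\int J\nabla G\,dt+O(\nu^2)$. The total change of $z$ is thus

$$\frac{\nu}{\sqrt2}\sum_\sigma\big(\Lambda-\tfrac12\ln D_\sigma\big)J\nabla D_\sigma+\nu Z+\tilde O(\nu^2).$$

Here $Z$ is the integral of $J\nabla G|_{\nu=0}$ along the separatrix, regularized identically at the two ends. The term $\beta P(ue^{ig})$ is odd in $u$ and contributes nothing to it. Hence $Z$ is a constant multiple of $(\eta,0)$, and (6) follows. The shift by $\pi$ restores $u>0$. Exactness follows from the invariance of $\oint p\cdot dq$. ∎

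### Invariant curves

We use two forms of the twist theorem. Their constants do not depend on $\omega_0$ or on $\tau\in(0,1]$.

**(K1)** [16] Let $(\varphi,I)\mapsto(\varphi+\omega_0+\tau a(I),I)+O(\tau\lambda^2)$ be exact symplectic and real analytic on a fixed complex neighbourhood of an annulus, with $a$ bounded and $|a'|\ge c$. For small $\lambda$, quasi-periodic invariant curves fill the annulus up to area $O(\lambda)$. On each of them $I$ varies by $O(\lambda)$.

**(K2)** [17] Let $(\varphi,y)\mapsto(\varphi+\omega_0+\tau y,y)+\tau f$ be defined for $0\le y\le1$, and suppose that every curve encircling the annulus meets its image. If $f$ is small in $C^k$, for a fixed sufficiently large $k$, there is an invariant curve encircling the annulus.

Uniformity in $\tau$ and $\omega_0$ also follows from the case $\tau\asymp1$, by taking an iterate of order $1/\tau$. A quasi-periodic curve of the iterate meets its image under the map, and so equals it.

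An orbit cannot cross an invariant curve of its return map. This is the source of all the confinement statements below.

For $b>0$, introduce $\xi=\sqrt\Lambda\,\eta$ and $\Sigma=2\sqrt2S+2b\ln b$. We regard $\Sigma$ as a Hamiltonian in $(g,\xi)$.

**Lemma 2.** *Consider an annulus of closed level curves $\Sigma=s$, all crossing a segment $g=\mathrm{const}$ on which $|\partial_\xi\Sigma|\ge c$. Suppose that $D_\pm\ge c/\Lambda$ and $\beta^2W'^2\le CD_\pm$ on the annulus. Suppose also that the frequency $\Omega(s)$ is at least $c$ and varies by at least $c$. Then, for small $\nu$, the map $F^2$ has an invariant curve within $o(1)$ of one of these level curves.*

*Proof.* The hypotheses bound the second derivatives of $\Sigma$ by $C\ln\Lambda$. All its derivatives of fixed order are $\tilde O(1)$.

Use coordinates $s$ and $\varphi=\Omega(s)t$, where $t$ is the flow time from the segment. The periods are bounded, so Gronwall's inequality shows that the derivatives of this change of coordinates are $\tilde O(1)$. The same holds for its inverse, since $(t,s)$ are canonical.

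The function $S$ is $\pi$-periodic in $g$. Lemma 1 and Cauchy's estimates therefore give, in $C^k$,

$$F^2(\varphi,s)=\big(\varphi+\nu\sqrt{\Lambda/2}\;\Omega(s),\,s\big)+\tilde O(\nu^2).$$

By the mean value theorem, $1/|\Omega'(s_0)|=\tilde O(1)$ at some $s_0$. Set $s=s_0\pm\nu^{1/4}y$. Up to powers of $\Lambda$, the twist in $y$ is $\nu^{5/4}$ and all remainders are $O(\nu^{3/2})$. Exactness gives the intersection property, so (K2) applies. ∎

## 3. Bounded Orbits

For $0<E<E_{\min}$, consider the compact energy surface over the central well. Let $\Delta L$ be the supremum of $|L(t)-L(t')|$ over all its orbits and all times. Let $f$ be the fraction of its Liouville volume not covered by quasi-periodic invariant tori.

**Theorem 1.** *There are absolute constants $c,C$ such that, for all $\delta\ge0$ and all $0<E<E_{\min}(\delta)$, with $\alpha=1-16\delta E$,*

$$\frac{c\,E^{3/2}}{\sqrt{\alpha\ln(2/\alpha)}}\le\Delta L\le\frac{C\,E^{3/2}}{\sqrt{\alpha\ln(2/\alpha)}},\qquad f\le C\sqrt{\frac E\alpha}\,\ln\frac2\alpha. \tag{7}$$

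By (1), this gives $f\le CE^{1/4}|\ln E|$. In particular $f=O(\delta^{-1/4}\ln\delta)$ as $\delta\to\infty$, at all bounded energies. The full range of $L$ is of order $E$. As $E\uparrow E_{\min}$ with $\delta$ large, the relative change $\Delta L/E$ has exact order $\delta^{-1/4}(\ln\delta)^{-1/2}$.

We begin with the central field.

**Lemma 3.** *On $H_\kappa=1$, with $0\le\kappa\le1/16$ and $(\kappa,L)\ne(1/16,0)$, the polar angle advances in one radial period by $\Theta=\pi+\kappa a(\kappa,L)$ modulo $2\pi$. The function $a$ is analytic and odd in $L$, with $a_L>0$ and $a(0,L)=\pi L$. Moreover,*

$$|\Theta-\pi|\le(2/\sqrt3-1)\pi<\pi/5.$$

*Proof.* With $\rho=r^2$ we have $\dot\rho^2=4(Q-L^2)$, where $Q=2\rho-\rho^2+2\kappa\rho^3$. Let $\rho_1\le\rho_2<\rho_3$ be the roots of $Q=L^2$. For $\kappa,L>0$, deforming the contour and collecting the residue at $\rho=0$ gives

$$\Theta=\int_{\rho_1}^{\rho_2}\frac{L\,d\rho}{\rho\sqrt{Q-L^2}}=\pi+\int_{\rho_3}^\infty\frac{L\,d\rho}{\rho\sqrt{Q-L^2}}.$$

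Likewise, the radial period is $T=\int_{\rho_3}^\infty(Q-L^2)^{-1/2}d\rho$. The root $\rho_3$ is simple, so both expressions are analytic, and $\Theta_L>0$ at $L=0$. The substitution $\rho=s/(2\kappa)$ shows analyticity at $\kappa=0$, with $T=\pi$ and $a=\pi L$ there.

Substituting $Q=L^2t$ instead gives

$$\Theta-\pi=\int_1^\infty\frac{dt}{t\sqrt{t-1}\,\ell(\rho)},\qquad \ell=\frac{\rho Q'}Q=1+\frac\rho{\rho-\rho_-}+\frac\rho{\rho-\rho_+},$$

where $\rho_-\le\rho_+$ are the positive roots of $Q$. For $\rho>\rho_+$ we have $\ell'<0$, and $\rho$ increases with $L$ at fixed $t$. Hence $\Theta_L>0$.

The maximum of $\Theta$ is therefore attained on the circular orbit. There $\rho-3\kappa\rho^2=1$, so $\kappa\rho\le1/12$, and

$$\Theta=\pi\sqrt{(1-4\kappa\rho)/(1-6\kappa\rho)}\le2\pi/\sqrt3. \qquad ∎$$

*Proof of Theorem 1.* The upper bounds are trivial unless $\mu$ is small. We divide the scaled energy surface into two overlapping parts. In the first, $\alpha+L^2$ is bounded below. In the second it is smaller than a small absolute constant. In the second part the units (A) and (B) are comparable, and $\varepsilon\asymp\mu$.

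**Step 1: $\alpha+L^2\ge c$.** Use the units (A). Split $P_3+\kappa P_5$ into angular harmonics $P^{(m)}$, with $m=\pm1,\pm3,\pm5$. With $\phi^t$ the flow of $H_\kappa$, define

$$\chi=\sum_m\frac1{e^{im\Theta}-1}\int_0^TP^{(m)}\circ\phi^t\,dt.$$

By Lemma 3 the denominators stay away from zero. So $\chi$ is analytic, uniformly in $\kappa$, and its derivative along $\phi^t$ is $P_3+\kappa P_5$. The canonical transformation generated by $\mu\chi$ therefore removes the term of order $\mu$.

At $\kappa=0$, the Birkhoff normal form is $H_0+\mu^2(7L^2-5H_0^2)/12+O(\mu^4)$ [2]. Apply, for every $\kappa$, the further transformation of size $O(\mu^2)$ that produces this form at $\kappa=0$. The Hamiltonian becomes

$$H_\kappa+\frac{\mu^2}{12}(7L^2-5H_\kappa^2)+O(\mu^2\tau),\qquad \tau=\kappa+\mu^2.$$

The integrable part advances the polar angle by $\pi+\kappa a+\frac{7\pi}6\mu^2L+O(\mu^2\tau)$. The two contributions to the twist have the same sign, so the twist is $\asymp\tau$. Away from the circular orbits, (K1) applies on the apocentre section with $\lambda\asymp\mu$.

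Near a circular orbit, use the section $\theta=0$ and action-angle variables $(I,\varphi)$ of the integrable map, centred at its fixed point. On a dyadic annulus $I\asymp I_0\ge\mu$, rescale $I$ by $I_0$. The twist is then $\asymp\tau I_0$, and the perturbation is $O(\tau\mu^2I_0^{-1/2})$. So (K1) applies with $\lambda\asymp\mu I_0^{-3/4}$, and the area lost is $O(\mu I_0^{1/4})$. These losses, together with the disc $I\le\mu$, sum to $O(\mu)$.

The transformations change $L$ by $O(\mu)$. In this part, therefore, the tori are $O(\mu)$ apart in $L$ and miss a volume $O(\mu)$.

**Step 2: $\alpha+L^2$ small, with $\beta$ small.** Use the units (B), and cover the region by the following blocks:

- outer blocks, with $\nu=2^j\sqrt\alpha$, $j\ge j_0$ and $1\le|\eta|\le3$;
- a central block, with $\nu=\sqrt\alpha$, $b=1/16$ and $|\eta|\le2^{j_0+1}$.

Fix a small $\beta_0$. By (1), a fixed $j_0$ ensures $\beta\le\beta_0$ in every outer block.

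In any block with $\beta\le\beta_0$ we have $D_\pm\asymp1$, so (6) holds on a fixed complex neighbourhood. The function $S$ is even in $\beta$, and its $\Lambda$-term does not depend on $\beta$. Hence

$$F=F_0+\beta F_1+O(\nu\beta^2),\qquad F_1=\tilde O(\nu^2).$$

Here $F_0$ preserves $\eta$ and rotates $g$ by $\Theta=\pi+4\sqrt2\nu\Lambda\eta+O(\nu)$.

The first variation $F_1$ is linear in $P$. By the rotational symmetry of $H_1$, it contains only the harmonics $m=\pm1,\pm3,\pm5$. For these, $e^{im\Theta}-1$ is close to $-2$. An exact symplectic conjugacy of size $\beta\tilde O(\nu^2)$ therefore removes $F_1$.

Now (K1) applies with $\tau=\nu\Lambda$ and $\lambda\asymp\beta/\sqrt\Lambda$. The curves are $O(\varepsilon/(\nu\sqrt\Lambda))$ apart in $L$. During one passage, $L$ changes by the smaller amount $O(\varepsilon\Lambda)$. The return time is $O(\Lambda)$, so the volume lost is $O(\varepsilon\sqrt\Lambda/\nu)$. The largest gap and the sum of the losses over dyadic $\nu\ge\sqrt\alpha$ satisfy the upper bounds in (7).

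**Step 3: the central block with $\beta>\beta_0$.** Here $\nu\asymp\sqrt\varepsilon$, and for the volume estimate we discard the whole block. If the well ends at $r_\theta$ on the ray $\theta$, then $|p|\ge c(r_\theta-r)$, because the ridge is a nondegenerate radial maximum. Liouville measure is $r\,dr\,d\theta$ times the angle measure of $p$. So the block has volume at most

$$C\iint\min\Big(1,\frac{\nu}{r_\theta-r}\Big)dr\,d\theta=O(\nu\Lambda),$$

which is within the bound in (7).

It remains to confine $L$. From $E<E_{\min}$ we get $b+\beta\min W\ge-O(\nu^2)$. Also $W'^2\le C(W-\min W)$. So the conditions on $D_\pm$ in Lemma 2 hold for $|\xi|\ge1$. There

$$\Sigma=8\xi^2+O(1),\qquad \partial_\xi\Sigma=16\xi+o(1).$$

For large $|\xi|$, the level curves are thus graphs with oscillation $O(1/|\xi|)$ and frequency $16|\xi|+O(1/|\xi|)+o(1)$. Lemma 2 gives invariant curves at bounded spacing in $\xi$, outside a bounded interval. Hence $L$ is confined to within $O(\nu/\sqrt\Lambda)$. This completes the upper bounds.

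**Step 4: the lower bound.** In the units (A), $\dot L=-\mu\,\partial_\theta(P_3+\kappa P_5)$, and the speed is at most $\sqrt2$. An orbit starting at $q=(1,0)$ therefore changes $L$ by at least $c\mu$ in a fixed time. This settles the case $\alpha\ge c$.

For small $\alpha$, use the central block, where $\beta\le C$. Choose a small fixed $g_0>0$ such that $WW'>0$ and $D_\pm\ge1/32$ near $g_0$. Near $g_0$ and $g_0+\pi$,

$$-\partial_gS=\frac{\beta W'}{2\sqrt2}\ln\frac{D_+}{D_-}\asymp\beta^2.$$

The remainder in (6) vanishes at $\eta=\beta=0$. So for $|\eta|\le\beta$, one step changes $g$ by $\pi+O(\nu\Lambda|\eta|)+\beta\tilde O(\nu^2)$.

The $\eta$-component of the remainder is $\beta R+\beta^2\tilde O(\nu^2)$. Here $R=\tilde O(\nu^2)$ in $C^1$, and $R(g+\pi,\eta)=-R(g,\eta)$. In two consecutive steps, the terms $\beta R$ therefore cancel up to $\beta^2\tilde O(\nu^3)$. Each double step thus increases $\eta$ by an amount $\asymp\nu\beta^2$.

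Start at $(g_0,0)$ and take $\lfloor c_1/(\nu\beta\sqrt\Lambda)\rfloor$ double steps. The angle moves by $O(c_1^2)+o(1)$, so the estimates remain valid if $c_1$ is small. At the end $\eta\asymp\beta/\sqrt\Lambda$, that is, $L\asymp\varepsilon/\sqrt{\alpha\Lambda}$. Restoring the original units gives (7). ∎

## 4. Unbounded Orbits

Let $\delta$ be large. We take as scattering region the disc $r<\frac12\delta^{-1/2}+\delta^{-1}$, which in the units (B) is $r<\frac12+\varepsilon$. Its boundary lies just outside the ridge. Indeed, for $\frac12+\varepsilon\le r<1$,

$$\ddot r\ge r(4r^2-1)-\varepsilon(r^2+5r^4)>0. \tag{8}$$

An orbit that reaches this circle from inside therefore crosses it transversally and continues outward.

At the energies considered below, the accessible part of the circle consists of three arcs, one for each channel. Let $M$ be the energy surface over the open disc. The exit basin $B_j\subset M$ is the open set of states whose orbits first reach the circle in arc $j$. Boundaries are taken in $M$.

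**Theorem 2.** *Let*

$$e_\delta=\frac{2W_*\ln2}{\delta^{3/2}\ln\delta}.$$

*For each $\gamma\in(0,1)$ and all sufficiently large $\delta$, the following hold.*

*(a) If $0<E-E_{\max}\le(1-\gamma)e_\delta$, the three basins are at positive distance from one another. An orbit entering through one channel can leave only through that channel.*

*(b) If $(1+\gamma)e_\delta\le E-E_{\max}\le(2-\gamma)W_*\delta^{-3/2}$, then $\partial B_1=\partial B_2=\partial B_3\ne\emptyset$.*

Apart from the margins set by $\gamma$, the two cases cover all energies at which the ridge has three separate channels.

### Passage near a channel

Take $\nu=\sqrt\varepsilon$, so that $\beta=1$ and $\Lambda=\frac14\ln\delta$. By (2),

$$4\Lambda(W_*-b)=2W_*\ln2\cdot\frac{E-E_{\max}}{e_\delta}+o(1). \tag{9}$$

It suffices to treat sequences $\delta\to\infty$ along which $b$ converges to some $b_\infty$.

At an exit, the inequality $|p|\ge|L|/r$ gives $D_+\le O(\varepsilon)$ in the representation with $u>0$. In particular $\eta$ is bounded there. Step 2 above, applied at a large fixed multiple of the scale $\sqrt\varepsilon$, needs no condition on the sign of $b$. Its invariant curves confine all escaping orbits to $|\eta|\le C$.

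Orbits in this region alternately visit small fixed neighbourhoods $\mathcal U_\pm$ of the two saddles of the $(u,v)$-plane. Between visits they cross $u=0$ transversally.

**Lemma 4.** *Let $\eta_0$ be $\Lambda^{-1/2}$ or $1$, let $h=\nu\eta_0\Lambda^{1/4}$, and suppose $\eta=O(\eta_0)$.*

*(i) An orbit entering $\mathcal U_\sigma$ with $D_\sigma\ge h$ turns back within time $O(\Lambda)$, and $D_\sigma$ changes by $O(\nu\eta_0)$. An orbit entering with $D_\sigma\le-h$ exits within time $O(\Lambda)$.*

*(ii) Suppose also that $|\eta|\asymp\eta_0$, $|W'|\ge c\Lambda^{-1/2}$ and $D_{-\sigma}\ge c$. Between two visits to $\mathcal U_\sigma$, the change of $D_\sigma$ has the sign of $\sigma\eta W'$ and size at least $c\nu\eta_0\Lambda^{1/2}\gg h$.*

*Proof.* By symmetry take $\sigma=+$, and put $a_\pm=w\mp v/\sqrt2$. By (3)–(5),

$$\dot a_\pm=\pm2\sqrt2\,u\,a_\pm+O(\nu^2),\qquad a_+a_-=\nu^2\big(D_++O(|a_+|+|a_-|+\nu^2)\big),$$

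$$\dot D_+=\nu\eta K+O(\nu^2),\qquad K=2A(u,v,0)W'-4\partial_gP(ue^{ig}).$$

The function $K$ vanishes at the saddle $+$ and equals $8W'$ at the saddle $-$.

Over a time $O(\Lambda)$ spent in $\mathcal U_+$, the equations for $a_\pm$ give $\int(|a_+|+|a_-|)\,dt=O(1)$. So $D_+$ changes by $O(\nu\eta_0)=o(h)$.

Within such a time, $a_-$ decreases to $\nu^{3/2}$. At that moment $a_+$ has the sign of $D_+$, and $|a_+|\ge c\nu^{1/2}h\gg\nu^2$. It then grows exponentially with that sign. If it is positive, $w\gg\nu^2$ throughout, so the orbit stays in $M$ and turns back. If it is negative, the orbit exits. This proves (i).

In (ii), the visit to $\mathcal U_-$ lasts a time $t\asymp\Lambda$. The change of $D_+$ is $8\nu\eta W't+O(\nu\eta_0)$, and the first term dominates. ∎

For $b\ge c$ and bounded $\xi$, we have

$$\Sigma=8\xi^2-\Phi_{b+2\eta^2}(W)+o(1), \tag{10}$$

$$\Phi_b(W)=(b+W)\ln(b+W)+(b-W)\ln(b-W)-2b\ln b.$$

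The function $\Phi_b$ increases from $0$ to $2b\ln2$ as $|W|$ goes from $0$ to $b$. Thus (10) describes a pendulum whose separatrix has level $0$. The threshold $e_\delta$ is reached when the side openings $\{D_+\le0\}$ touch this separatrix.

### Proof of Theorem 2(a)

Here $b_\infty=W_*$. Work in the angular sector of channel 2, where $-W_*\le W<0$. For $-\gamma W_*\ln2<s<0$, the curves

$$8\xi^2-\Phi_{W_*}(W)=s$$

are closed. By (9), they enclose the set $\{D_+\le C\varepsilon\}$ of that sector.

Near any compact family of these curves,

$$D_+=(W+W_*)+\frac{8\xi^2-4\Lambda(W_*-b)}{4\Lambda}\ge\frac c\Lambda.$$

Indeed, wherever $W+W_*$ is small, (9) shows that the numerator exceeds a positive constant. Moreover $D_-\ge c$ and $W'^2\le C(W+W_*)\le C'D_+$.

It follows that $\Sigma$ converges there in $C^1$ to $8\xi^2-\Phi_{W_*}(W)$, so the periods converge too. The limiting period tends to infinity as $s\uparrow0$. We can therefore choose two disjoint compact intervals of levels, on each of which it is nonconstant. Lemma 2 gives two nested invariant curves of $F^2$, a fixed distance apart in $(g,\xi)$.

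Near these curves, $(g,\xi)$ moves by $o(1)$ between apocentres. An orbit can thus never pass more than $o(1)$ beyond either curve.

An orbit of $B_2$ has, at its exit, a representation inside the inner curve. Hence it has one within $o(1)$ of that region at all earlier times in $M$. For an orbit of $B_1$ or $B_3$, both representations lie outside the outer curve at the exit, and hence, up to $o(1)$, at all earlier times.

So $B_2$ is at positive distance from $B_1\cup B_3$. The reflection $x\mapsto-x$ gives the same conclusion for $B_3$. Entering states satisfy the same inequality $D_+\le O(\varepsilon)$, which proves the last assertion. ∎

### Proof of Theorem 2(b)

**Step 1: the Lyapunov orbits.** At $\nu=0$, the set $\{u=\frac12,\ v=0\}$ is a normally hyperbolic manifold of equilibria of (4). By Fenichel's theorem [18], it persists as a graph $(v,w)=O(\nu^2)$, in $C^1$, with smooth stable and unstable fibres. Every orbit that remains near it for all positive time lies on a stable fibre.

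On this graph, the energy relation reads $D_++O(\nu^2)=0$. It defines three ovals, on which $|\nabla D_+|\ge c\Lambda^{-1/2}$. They are hyperbolic periodic orbits $\Gamma_1,\Gamma_2,\Gamma_3$, and they lie in $M$ by (8). The outer branch of the unstable manifold of $\Gamma_j$ lies in $B_j$.

**Step 2: stable manifolds approach every boundary point.** Let $V\subset M$ be a small ball around a point of $\partial B_i$. After flowing for a short time, we may assume $u\ne0$ on $V$. The number of zeros of $u$ before exit is locally constant on $V\cap B_i$. Choose $n$ so that the open set $V_n\subset V\cap B_i$ where this number equals $n$ is nonempty.

Since $V$ is connected and $V_n\ne V$, the set $V_n$ has a boundary point in $V$. The orbit of this point does not exit, because exit labels and counts are locally constant. It has at most $n$ zeros of $u$, because transversal zeros persist. It therefore stays in one $\mathcal U_\sigma$ from some time on. So $V$ meets the stable manifold of some $\Gamma_j$.

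By the inclination lemma, $V$ then meets every basin that the unstable manifold of $\Gamma_j$ meets. It remains to show that this manifold meets $B_k$ for each $k\ne j$.

**Step 3: level curves joining two channels.** The two maxima of $W$ adjacent to minimum $j$ are antipodal to the other two minima. Let $[g_1,g_2]$ join minimum $j$ to the maximum antipodal to minimum $k$. We treat the case in which this maximum lies to the right, so $W'>0$, and take $\eta>0$. In the other case take $\eta<0$.

We construct a family of level curves of $S$ over this interval, running from $D_+=0$ to $D_-=0$, on which

$$\eta\asymp\eta_0,\qquad W'\ge c\Lambda^{-1/2},\qquad D_++D_-\ge c. \tag{11}$$

We also show that their transit times, from $D_+=\Lambda^{-4}$ to $D_-=\Lambda^{-4}$, have a nonconstant limit after normalization.

*Case $b_\infty\ge W_*/2$.* Put $\eta_0=\Lambda^{-1/2}$, and take the levels $\Sigma=s$ in a compact subinterval of $(0,\gamma W_*\ln2)$. Starting from $W=0$, each continues as a graph over $g$ as long as $D_\pm>0$. On it, (10) gives $c\le8\xi^2\le(2+\gamma)W_*\ln2+o(1)$. Hence, by (9),

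$$|W|\le b+2\xi^2/\Lambda\le W_*-c/\Lambda.$$

So the curve reaches $D_\pm=0$ before it reaches an extremum of $W$, and (11) holds. Its transit time under the flow of $\Sigma$ tends to

$$\int_{[g_1,g_2]\cap\{|W|<b_\infty\}}\frac{dg}{\sqrt{32\,(s+\Phi_{b_\infty}(W))}},$$

which is strictly decreasing in $s$.

*Case $b_\infty<W_*/2$.* Put $\eta_0=1$. The level curves are $\eta=\text{const}+O(1/\Lambda)$. Take $b'=b_\infty+2\eta^2$ in a compact subinterval of $(\frac34W_*,W_*)$, so that (11) holds. The limiting transit time is proportional to the length of $[g_1,g_2]\cap\{|W|<b'\}$ divided by $\eta$. At least one endpoint of $[g_1,g_2]$ has $|W|=W_*$, so the derivative of this time tends to $+\infty$ as $b'\uparrow W_*$. We choose the subinterval so that the time is nonconstant.

**Step 4: reaching the second channel.** Take the arc of $\Gamma_j$ from which these curves start, up to an error $\tilde O(\nu^2)$. On each of its unstable fibres take the point with $a_+=\nu^{3/2}$. This gives a connected arc of initial states $\zeta$.

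By the proof of Lemma 4, their orbits leave $\mathcal U_+$ with $D_+=o(h)$. By Lemma 4, $D_+$ then increases by an amount $\gg h$ in each cycle, and the orbits keep turning back.

Crossing a layer $D_\sigma\le\Lambda^{-4}$ takes $O(\Lambda^{-9/2}/(\nu\eta_0))$ cycles. This moves $z$ by $O(\Lambda^{-3})$ and changes $S$ by $o(1)$, so (11) is preserved.

Between the two layers, Lemma 1 applies, and $S$ changes by $\tilde O(\nu^2)$ per step. The orbits therefore follow the curves of Step 3. They take $\asymp1/(\nu\Lambda\eta_0)$ cycles, a number asymptotically proportional to the transit time. The cycles spent in the layers are negligible by comparison. In the final layer, $D_-$ decreases by an amount $\gg h$ in each cycle.

Let $d_n(\zeta)$ be the value of $D_-$ at the $n$th entry into $\mathcal U_-$. Let $n(\zeta)$ be the first index with $d_n\le h$. The functions $d_1,\dots,d_{n(\zeta)}$ are continuous near $\zeta$.

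If $d_{n(\zeta)}(\zeta)<h$ for every $\zeta$, then $n(\zeta)$ is locally constant, hence constant on the arc. This contradicts the variation of the transit time. So $d_{n(\zeta)}(\zeta)=h$ for some $\zeta$. By Lemma 4, this orbit turns back once more, returns with $D_-<-h$, and exits. It does so at $\theta=g+\pi+o(1)$, which is in channel $k$.

Thus the unstable manifold of each $\Gamma_j$ meets all three basins. By Step 2, every neighbourhood of a boundary point meets all three. The common boundary is nonempty because it contains the orbits $\Gamma_j$. ∎

## 5. Conclusions

Theorem 1 identifies an approximate third integral of the kind suggested in [8], namely the angular momentum in the $(x,y)$-plane. It gives the exact order of its variation over infinite time, for every $\delta\ge0$ and every bounded energy. It also proves that the chaotic fraction tends to zero as $E\to0$, and as $\delta\to\infty$ uniformly up to the escape energy.

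Theorem 2 shows that, for large $\delta$, opening the three channels does not at once produce Wada basins. They appear at

$$E=E_{\max}+\frac{2W_*\ln2+o(1)}{\delta^{3/2}\ln\delta},\qquad 2W_*\ln2\approx0.0727.$$

In case (a), a sufficiently small box contains at most two outcomes: one exit and non-escape. The boundary basin entropy [19] then satisfies $S_{bb}\le\ln2$. So the inequality $S_{bb}>\ln2$, found in all the cases computed in [8], does not hold throughout the GHH family.

The constants in Theorem 1 and the lower bound on $\delta$ in Theorem 2 have not been evaluated. Theorem 1 includes the range $0\le\delta\le1$ examined in [8], whereas Theorem 2 makes no claim about that range.
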